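\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\M}{{\cal M}}
\begin{document}

\title{Large Neutrino Mixing from R--Parity Breaking\\ in Minimal Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimal supergravity with bilinear R--parity breaking and strictly universal
soft terms has long been considered unable to give a large solar mixing angle.
We show that it can reproduce the present best--fit values of all six
oscillation parameters, with the electroweak symmetry broken radiatively. The
derivation is analytic. It uses one--loop running and the leading tree and loop
neutrino masses, and it holds for large Higgs--lepton mixing. Two tuned
cancellations between tree and loop terms allow the muon Yukawa coupling to
provide the flavour breaking that was thought to be missing. The neutrino masses
then obey an approximate sum rule.
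\end{abstract}

In minimal supergravity the soft terms at the unification scale reduce to a
scalar mass $m_0$, a gaugino mass $M_{1/2}$, a trilinear parameter $A_0$ and a
bilinear parameter $B_0$. The most economical way to add neutrino masses is to
break R--parity through superpotential terms $\epsilon_iL_iH_2$
\cite{HS,early}. For one generation, D\'\i az \cite{Diaz}, reporting work with
Rom\~ao and Valle \cite{DRV}, showed that such a term is compatible with
universality and radiative electroweak breaking, and that the resulting neutrino
mass is small.

With three generations the verdict has been negative. Takayama and Yamaguchi
\cite{TY}, and Hirsch et al.\ in a full one--loop study \cite{Hirsch}, found that
universality allows only a small solar angle. Joshipura, Vaidya and Vempati
\cite{JVV} traced this to the smallness of the muon Yukawa coupling. They
concluded that the first two generations must have non--universal soft terms at
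the high scale, and Ref.~\cite{CJP} likewise excludes the universal model.
The successful fits known to us use flavour--dependent soft terms
\cite{Hirsch,JVV,CJP,fits} or add independent trilinear couplings \cite{tri}.

Here we show that neither is needed. With exactly universal soft terms and the
three $\epsilon_i$ as the only source of lepton number violation, we obtain the
best--fit mass splittings, angles and CP phase of NuFit 7.0 \cite{NuFit}. The
solution lies near
\begin{equation}
m_0\simeq1.05\,M_{1/2},\qquad A_0\simeq-M_{1/2},\qquad \tan\beta\simeq6,\qquad
\mu<0,
\label{point}
\end{equation}
with phases of $0.01$--$0.02$ in $A_0$ and $\mu$. We keep the same tree and loop
terms as the analytic argument of Ref.~\cite{JVV}, but do not assume that the
tree term dominates. That the tree term can be suppressed by tuning soft
parameters is known \cite{TY,Hirsch,tri,DHG}. What is new is the use of a
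cancellation \emph{between} tree and loop terms. All numbers below follow from
the displayed formulas by hand.

The superpotential is
\begin{equation}
W=h_tQu^cH_2+H_1\Big(h_bQd^c+\sum_jh_jL'_je^{c\prime}_j\Big)
-\mu_0H_1H_2+\sum_i\epsilon_iL'_iH_2 ,
\end{equation}
where the signs are those of the neutral Higgs components and light quarks are
dropped. Soft terms follow the sign conventions of Ref.~\cite{Martin}, with
$M_{1/2}>0$.

At the superpartner scale $Q$ we rotate the four doublets $(H_1,L'_i)$ into
$(H,L_i)$ so that the bilinear term is $-\mu HH_2$. Then $H_1\propto H+t\cdot L$,
with $|t|=|\epsilon|/|\mu_0|$. The antisymmetric product $H_1H_1$ vanishes, so
inside the bracket $H$ may be replaced by $-t\cdot L$. After diagonalizing the
remaining lepton matrix we have, for any size of $\epsilon$,
\begin{equation}
W=h_tQu^cH_2+(H+t\cdot L)\Big(y_bQd^c+\sum_jy_jL_je^c_j\Big)-\mu HH_2 .
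\label{Wrot}
\end{equation}
Undoing the rotation shows that every complex vector $t$ is allowed. The induced
trilinear couplings are $\lambda'_i=t_iy_b$ and
$\lambda_{ilk}=y_k(t_i\delta_{lk}-t_l\delta_{ik})$. We write $x_f=y_f^2$,
$x_t=h_t^2$ and $r_i=x_i/x_\tau=(0,r,1)$, neglecting the electron mass. The vevs
of $H$ and $H_2$ are $v_d$ and $v_u$, real and with
$v_d^2+v_u^2=(174\,{\rm GeV})^2$. We define $\tan\beta=v_u/v_d$ and
$\rho=\mu\tan\beta$.

Symmetry fixes the form of the neutrino mass matrix $\M$. If $y_b=y_j=0$,
universality makes lepton number exact in the basis (\ref{Wrot}). The phases of
$d^c$ and $e^c_j$ are unobservable, so the couplings in the bracket enter $\M$ in
pairs, one coupling with one conjugate coupling. Each pair changes lepton number
by at most one unit. Hence $\M$ starts at fourth order in $y$, and at that order
it is exactly quadratic in $t$. Covariance under rotations of the $L_i$ gives
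\begin{equation}
\M_{ij}=m_*\,t_it_j\,F_{ij},\qquad m_*=\frac{x_\tau^2v_d^2}{8\pi^2M_{1/2}},
\label{Mform}
\end{equation}
where $F_{ij}$ is a symmetric polynomial of degree two in $(r_i,r_j)$. This holds
to all orders in the gauge and top couplings. The expansion parameter is
$x_b(1+|t|^2)$, which will be about $0.01$.

We now compute $F$, in units $M_{1/2}=1$. Parametrize the running scale as
$M_Ue^{-Lu}$, with $u=1$ at $Q$, and set $k=L/8\pi^2$. Let $\Sigma_f$ be the sum
of the three soft squared masses at the Yukawa vertex $f$. The one--loop
equations \cite{Martin,Hirsch} generate terms
$m_i^2\tilde L_iH^\dagger-b_i\tilde\nu_iH_2^0+{\rm h.c.}$ in the potential, with
\begin{align}
m_i^2&=-t_ik\int_0^1\!du\,\big[3x_b(\Sigma_b+|A_b|^2)
+x_\tau(1+r-r_i)(\Sigma_\tau+|A_\tau|^2)\big],\nonumber\\
b_i&=-\mu t_ik\int_0^1\!du\,\big[3x_bA_b+x_\tau(1+r-r_i)A_\tau\big].
\end{align}
The lepton factor comes from
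$\sum_{l,k}\lambda_{ilk}y_k\delta_{lk}=t_i(\sum_jx_j-x_i)$. The sneutrino tadpole
equation is $m_L^2v_i^*+m_i^2v_d-b_iv_u=0$, up to terms of relative order
$m_Z^2/m_L^2$. Its solution is $v_i^*=t_iv_d\,k\,x_\tau\zeta_i/m_L^2$, where
\begin{equation}
\zeta_i=3Rs_b+(1+r-r_i)s_\tau,\qquad
s_f=\int_0^1\!du\,\frac{x_f(u)}{x_f(1)}\big(\Sigma_f+|A_f|^2-\rho A_f\big),
\label{sdef}
\end{equation}
and $R=x_b/x_\tau$ at $Q$.

With ${\cal L}=-\frac12\M_{ij}\nu_i\nu_j+{\rm h.c.}$, gaugino exchange gives
$-\frac12(g^2/M_2+g'^2/M_1)v_i^*v_j^*$. The bottom and lepton loops
\cite{HS,GH} give
\begin{equation}
\frac{v_d^2}{8\pi^2}\Big[3\lambda'_i\lambda'_jx_bX_bI(m_Q^2,m_D^2)
+X_\tau I(m_L^2,m_E^2)\sum_{k,l}\lambda_{ilk}\lambda_{jkl}y_ky_l\Big],
\label{loop}
\end{equation}
with $X_f=A_f^*-\rho$ and $I(x,y)=\ln(x/y)/(x-y)$.

The sign of (\ref{loop}) matters, so we note a check. When the quark and squarks
are degenerate, $I$ is replaced by $1/(2m_b^2)$ and the first term becomes
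$3\lambda'^2X_b/16\pi^2$. The same result follows from the one--loop K\"ahler
potential $-(3/16\pi^2)|\Phi|^2(\ln|\Phi|^2-1)$ with
$\Phi=m_b+\lambda'\nu-\theta^2m_bX_b^*$.

The sum in (\ref{loop}) equals $t_it_j(\sum_kx_k^2+x_ix_j-x_i^2-x_j^2)$.
Gaugino universality gives $g^2/M_2+g'^2/M_1=\frac85g_U^2$. Therefore
\begin{equation}
F_{ij}=-\frac{C}{m_L^4}\,\zeta_i\zeta_j+\ell_b
+\ell_\tau\,(1+r^2+r_ir_j-r_i^2-r_j^2),
\label{F}
\end{equation}
where
\[
C=\tfrac45\kappa L,\quad \kappa=kg_U^2,\quad
\ell_b=3R^2X_bI(m_Q^2,m_D^2),\quad \ell_\tau=X_\tau I(m_L^2,m_E^2).
\]

If $F$ has no cancellations, its $e$ and $\mu$ columns agree up to $O(r)$, and
$\M$ nearly annihilates $(t_\mu,-t_e,0)$. There is then a massless neutrino with
no tau component, which is the obstruction found in Ref.~\cite{TY}. We evade it
by working near a point where
\begin{equation}
F_{ee}=F_{e\tau}=0 .
\label{zero}
\end{equation}
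We first show that universal boundary conditions reach such a point, and then
derive the neutrino spectrum near it.

The gauge couplings and gaugino masses are $g_n^2=g_U^2z_n$ and $M_n=z_n$, with
$1/z_n=(1+6.6\kappa u,\ 1+\kappa u,\ 1-3\kappa u)$. To lowest order in $x_b$ and
$x_\tau$,
\begin{align}
x_f'&=x_f\big[\kappa\textstyle\sum_nc_n^fz_n-N_fkx_t\big],\nonumber\\
A_f'&=-\kappa\textstyle\sum_nc_n^fz_n^2-N_fkx_tA_t,\label{RGE}\\
\Sigma_f'&=2\kappa\textstyle\sum_nc_n^fz_n^3-N_fkx_t(\Sigma_t+|A_t|^2).\nonumber
\end{align}
Here $N_{t,b,\tau}=6,1,0$, $c^t=(\frac{13}{15},3,\frac{16}3)$,
$c^b=(\frac7{15},3,\frac{16}3)$ and $c^\tau=(\frac95,3,0)$. The Yukawa couplings
are \cite{IL}
\[
x_t\propto G_t(1-q),\quad
x_b\propto z_3^{16/9}z_2^{-3}z_1^{-7/99}(1-q)^{1/6},\quad
x_\tau\propto z_2^{-3}z_1^{-3/11},
\]
with $G_t=z_3^{16/9}z_2^{-3}z_1^{-13/99}$ and $q/(1-q)=6kx_t(0)\int_0^uG_t$.

For $A_0=-1$ and $m_0^2=1/3$, the boundary condition familiar from dilaton
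domination \cite{KL}, the soft terms are derivatives of the Yukawa couplings
(cf.\ Ref.~\cite{Kaz}):
\begin{equation}
x_fA_f=-(ux_f)',\qquad x_f(\Sigma_f+A_f^2)=(u^2x_f)''.
\label{ident}
\end{equation}
To verify this, put $\gamma_f=ux_f'/x_f$. Then (\ref{ident}) reads
$A_f=-1-\gamma_f$ and $\Sigma_f=1+(u\gamma_f)'$. These satisfy (\ref{RGE})
because $(uz_n)'=z_n^2$ and $(u^2z_n)''=2z_n^3$.

Now take $3m_0^2=1+\Delta$ and $A_0=-1-i\alpha$, with $\alpha$ small and real.
This adds $\Delta w_f$ to $\Sigma_f$ and $-i\alpha w_f$ to $A_f$, where
$w_f=1-N_fq/6$ solves the homogeneous equations. The integrals in (\ref{sdef})
become, up to $O(\alpha^2)$,
\begin{equation}
s_f=1-\bar A_f+\rho+(\Delta+i\alpha\rho)\,\omega_f,\qquad
X_f=\bar A_f-\rho+i\alpha w_f(1),
\label{sX}
\end{equation}
with $\bar A_f=-1-\gamma_f(1)$ and $\omega_f=\int_0^1x_fw_f\,du/x_f(1)$.

We use the following rounded inputs, appropriate to $Q\simeq20$ TeV:
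\begin{equation}
L=26,\quad\kappa=0.15,\quad q(1)=0.56,\quad R=1.3,\quad r=3.47\times10^{-3}.
\end{equation}
They correspond to $4\pi/g_n^2=(54.9,\,31.7,\,15.2)$ and $h_t=0.77$ at $Q$, and
give $C=3.12$.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc}
$u$&0&1/4&1/2&3/4&1\\ \hline
$G_t$&1&1.421&2.060&3.079&4.819\\
$q$&0&0.141&0.285&0.427&0.560\\
$x_b/x_b(0)$&1&1.368&1.902&2.714&4.031\\
$x_\tau/x_\tau(0)$&1&1.186&1.386&1.602&1.835
\end{tabular}
\caption{Running of the Yukawa couplings.}
\label{run}
\end{table}

Simpson's rule applied to Table~\ref{run} yields $6kx_t(1)=1.159$ and
\begin{equation}
\omega_b=0.490,\quad\omega_\tau=0.761,\quad
\bar A_{t,b,\tau}=-1.752,\ -2.688,\ -1.527 .
\end{equation}
A scalar with Casimirs $C_n$ gains a squared mass
$2\kappa\sum_nC_nz_n(1+z_n)$ from the gauginos. The fields $Q$, $u^c$ and $H_2$
lose $J/6$, $J/3$ and $J/2$, where by (\ref{ident})
$J=6k\int x_t(\Sigma_t+A_t^2)=3.189+0.56\Delta$. Thus
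\begin{align}
m_L^2=m_H^2&=m_0^2+0.400,& m_E^2&=m_0^2+0.136,\nonumber\\
m_Q^2&=0.72m_0^2+1.981,& m_D^2&=m_0^2+2.065,\label{masses}\\
m_{H_2}^2&=0.16m_0^2-0.914,& m_U^2&=0.44m_0^2+1.234.\nonumber
\end{align}

For $1/3\le m_0^2\le2$ the top coupling has driven $m_{H_2}^2$ negative, and all
sfermion squared masses are positive. Given $\rho$, the minimization condition
$|\mu|^2(\tan^2\beta-1)=m_H^2-m_{H_2}^2\tan^2\beta$ fixes $\mu$ and $\tan\beta$.
The other minimization condition fixes $B_0$, as usual.

Set $\alpha=0$ for the moment. By (\ref{sX}), $F_{ee}=0$ is a quadratic equation
for $\rho$. Throughout the above range of $m_0^2$ the loop term
$\ell_b+\ell_\tau$ is positive where $\zeta_e$ vanishes. The equation therefore
has two distinct real roots, and we follow the one with $\zeta_e<0$.
Table~\ref{cross} shows that $F_{e\tau}$ changes sign along it. By continuity
(\ref{zero}) has a solution, which lies at $m_0^2\simeq1.135$ and
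$\rho\simeq-5.23$.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccc}
$m_0^2$&$\rho$&$\ell_b$&$\ell_\tau$&$\zeta_e$&$\zeta_\tau$&$F_{e\tau}$&$\tan\beta$\\ \hline
1/3&$-3.654$&2.12&3.60&$-0.99$&$+0.13$&$+2.89$&3.7\\
1&$-4.961$&4.00&2.72&$-2.05$&$-1.14$&$+0.27$&5.4\\
1.135&$-5.230$&4.30&2.65&$-2.29$&$-1.42$&$\phantom{+}0.00$&5.8\\
2&$-6.973$&5.82&2.40&$-3.90$&$-3.25$&$-1.05$&8.8
\end{tabular}
\caption{The curve $F_{ee}=0$ for $A_0=-M_{1/2}$, omitting terms of order $r$.}
\label{cross}
\end{table}

This zero is nondegenerate. Differentiating (\ref{F}) there at fixed $m_0$, with
$\delta\rho$ complex, gives
\begin{equation}
\delta F_{ee}=27.32\,\delta\rho-82.53\,i\alpha,\qquad
\delta F_{e\tau}=19.34\,\delta\rho-55.02\,i\alpha .
\label{lin0}
\end{equation}
The slope of $F_{e\tau}$ along the curve of Table~\ref{cross} is $-1.8$. Define
$a=F_{ee}/\ell_\tau$ and $d=F_{e\tau}/\ell_\tau$. Eliminating $\delta\rho$,
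\begin{equation}
d=0.71\,a-0.68\,\delta m_0^2+1.28\,i\alpha .
\label{lin}
\end{equation}
By the inverse function theorem, $a$ and $d$ take arbitrary small complex values
as $m_0$, $\alpha$ and $\rho$ vary. All the soft terms remain universal.

We turn to the neutrino spectrum. Write the first term of $F_{ij}/\ell_\tau$ as
$-(\psi_0-\psi_1r_i)(\psi_0-\psi_1r_j)$, and let $\eta=\ell_b/\ell_\tau+r^2$.
Then $a=1+\eta-\psi_0^2$ and $d=a+\psi_0\psi_1-1$. With
$\sigma_i=t_i(m_*\ell_\tau)^{1/2}$, eqs.~(\ref{Mform}) and (\ref{F}) become
\begin{gather}
\M_{ij}=\sigma_i\sigma_j\big[a+\phi_1(r_i+r_j)+\phi_2r_ir_j-r_i^2-r_j^2\big],
\label{Mexact}\\
\phi_1=1+d-a,\qquad\phi_2=1-\frac{\phi_1^2}{1+\eta-a}.\nonumber
\end{gather}
Running below $Q$ only rescales the $\sigma_i$.

The mechanism is clearest for small $r$. Put $a=r\hat a$, $d=\sqrt r\,\hat d$,
$\sigma_{e,\mu}=\hat\sigma_{e,\mu}/\sqrt r$ and $\hat\sigma_\tau=\sigma_\tau$.
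Up to relative corrections of order $\sqrt r$,
\begin{equation}
\frac{\M_{ij}}{\hat\sigma_i\hat\sigma_j}=
\begin{pmatrix}\hat a&\hat a+1&\hat d\\ \hat a+1&\hat a+2&\hat d\\
\hat d&\hat d&\phi_2\end{pmatrix},\qquad \phi_2=\frac{\eta}{1+\eta}.
\label{Mlimit}
\end{equation}
The small parameter has disappeared, and the $e$ and $\mu$ columns now differ at
order one. This happens although $\zeta_e$ and $\zeta_\mu$ agree to about one
part in $10^3$. The criterion of Ref.~\cite{JVV}, that they must differ at order
one, comes from an expansion in the ratio of loop to tree terms. That expansion
fails here.

The matrix (\ref{Mlimit}) obeys
$\M_{ee}\M_{\mu\tau}^2-2\M_{e\mu}\M_{e\tau}\M_{\mu\tau}+\M_{\mu\mu}\M_{e\tau}^2=0$.
Expanding $\det\M$ along its last row shows that this is the sum rule
\begin{equation}
\M_{\tau\tau}(\M^{-1})_{\tau\tau}
=\Big(\sum_kp_k\tilde m_k\Big)\Big(\sum_k\frac{p_k}{\tilde m_k}\Big)=1 .
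\label{sum}
\end{equation}
Here $p_k=|U_{\tau k}|^2$, and the $\tilde m_k$ are the complex masses in the
convention with real $U_{\tau k}$.

Conversely, take any invertible $\M$ that obeys (\ref{sum}) and has
$\M_{e\tau}\M_{\mu\tau}\neq0$. Set $w=\M_{\mu\tau}/\M_{e\tau}$ and
\begin{gather}
\hat\sigma_\mu^2=w(\M_{e\mu}-w\M_{ee}),\qquad
\hat\sigma_e=\hat\sigma_\mu/w,\qquad
\hat\sigma_\tau^2=\M_{\tau\tau}/\phi_2,\nonumber\\
\hat a=\M_{ee}/\hat\sigma_e^2,\qquad
\hat d=\M_{\mu\tau}/(\hat\sigma_\mu\hat\sigma_\tau).\label{invert}
\end{gather}
No denominator vanishes, since $\det\M=-\M_{\tau\tau}(\M_{e\mu}-w\M_{ee})^2$.
Five entries of (\ref{Mlimit}) then hold by construction, and the $\mu\mu$ entry
is the sum rule.

The sum rule has a solution throughout the allowed ranges for normal ordering.
The $3\sigma$ ranges of Ref.~\cite{NuFit} give $0.07\le p_1\le0.26$,
$p_2\ge0.24$ and $0.40\le p_3\le0.55$. Choose $\tilde m=(m_1,-m_2,m_3)$ with the
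measured splittings. As $m_1\to0$ the product in (\ref{sum}) tends to $+\infty$.
At $m_1=10$ meV its first factor lies between $0$ and $28$ meV and its second is
below $0.019\ {\rm meV}^{-1}$, so the product is less than one. There is a root
in between.

For $\delta=0$ and best--fit angles this root is $m_1\simeq1.0$ meV, with
$\hat\sigma_\mu^2\simeq14$ meV and $\hat\sigma_\tau^2>0$. All parameters are then
real, so the large angles do not depend on CP phases. For the best--fit $\delta$,
where $p=(0.215,\,0.276,\,0.508)$, the triangle inequality applied to
(\ref{sum}) requires $m_1$ to exceed about $2.5$ meV.

Since $\sqrt r=0.06$ is not negligible, we also give a solution of the unexpanded
formula (\ref{Mexact}) at the physical $r$. Take $\eta=1.62$ and
\begin{gather}
a=-(7.281+0.571i)\times10^{-3},\qquad d=(9.72-22.89i)\times10^{-3},\nonumber\\
\sigma=(9.78-10.92i,\ \ 93.0+132.1i,\ \ 6.114+0.112i)\ {\rm meV}^{1/2}.
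\label{bench}
\end{gather}
Then $\phi_1=1.01700-0.02232i$ and $\phi_2=0.6065+0.0174i$, and the entries of
$\M$ are those of Table~\ref{fit}.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc}
$ij$&$10^3F_{ij}/\ell_\tau$&$\M_{ij}$, model (meV)&$\M_{ij}$, data (meV)\\ \hline
$ee$&$-7.281-0.571i$&$0.05+1.57i$&$0.05+1.57i$\\
$e\mu$&$-3.764-0.648i$&$-8.67-2.57i$&$-8.67-2.57i$\\
$\mu\mu$&$-0.2398-0.7257i$&$19.94+0.50i$&$19.95+0.49i$\\
$e\tau$&$9.72-22.89i$&$-0.91-2.04i$&$-0.91-2.04i$\\
$\mu\tau$&$15.342-22.907i$&$27.24-0.14i$&$27.25-0.12i$\\
$\tau\tau$&$633.2-27.8i$&$23.70-0.17i$&$23.70-0.18i$
\end{tabular}
\caption{The solution (\ref{bench}) compared with the matrix (\ref{data}).}
\label{fit}
\end{table}

The last column of the table is
\begin{equation}
U^*\,{\rm diag}(3.131+0.966i,\ -9.233,\ 50.247)\,U^\dagger\ {\rm meV},
\label{data}
\end{equation}
with $U$ in the standard parametrization at
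\[
\sin^2\theta_{12}=0.3039,\quad\sin^2\theta_{23}=0.480,\quad
\sin^2\theta_{13}=0.0224,\quad\delta=207^\circ .
\]
Its splittings are $\Delta m^2_{21}=7.451\times10^{-5}\,{\rm eV}^2$ and
$\Delta m^2_{31}=2.514\times10^{-3}\,{\rm eV}^2$. These six numbers are the
NuFit 7.0 best fit (variant ATM-IC23) \cite{NuFit}. The two matrices agree within
$0.02$ meV in every entry. This solution has $m_1=3.3$ meV, $\sum_km_k=63$ meV
and $|\M_{ee}|=1.6$ meV. It is one member of a family, because (\ref{sum}) leaves
one Majorana phase free.

By (\ref{lin0}) and (\ref{lin}), the values (\ref{bench}) require
$\delta m_0^2\simeq-0.022$, $\alpha\simeq-0.018$ and
${\rm Im}\,\rho\simeq-0.05$. These displacements are at most $2\%$, well inside
the linear range, and lead to the point (\ref{point}). They change $\eta$ by
about $1\%$. After readjusting $\sigma_\tau$ and $d$, this moves the entries of
$\M$ by only about $0.01$ meV.

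For $M_{1/2}=13.5$ TeV and $y_\tau\cos\beta=0.0103$ we have
$m_*\ell_\tau\simeq30$ eV, so that $|t_i|\simeq(0.08,\,0.9,\,0.04)$. Thus
$\epsilon$ is comparable to $\mu_0$, which is why we kept the exact dependence on
$t$.

Higher orders will shift the solution by much more than the precision to which
$a$ must be set. However, small corrections displace a nondegenerate zero without
removing it. Also, by (\ref{Mform}), at fourth order in $y$ the matrix keeps the
form of the first line of (\ref{Mexact}), with a corrected $\phi_2$.

We can estimate the margin. The sneutrino--neutralino loop \cite{GH} adds to
$F_{ij}$ approximately
\[
\frac{g^2+g'^2}{4}\,k^2\rho^2(3R+1-r_i)(3R+1-r_j)\sum_{n=1,2}
\int_0^\infty\!\frac{\bar g_n^2M_n\,x\,dx}{(x+M_n^2)(x+m_L^2)^2(x+m_A^2)^2},
\]
with $\bar g_n=(g',g)$ and $m_A^2=m_H^2+m_{H_2}^2+2|\mu|^2$. This is about $0.08$
in $F_{ee}$, against $\ell_b+\ell_\tau=6.95$. To undo the sign change in
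Table~\ref{cross}, two--loop running and thresholds would have to shift
$s_\tau-s_b=-1.16+0.27\Delta$ by about $0.6$. We expect corrections of order ten
per cent in each term, but have not computed them.

The light Higgs boson is essentially that of the MSSM, because in the basis
(\ref{Wrot}) the sneutrino vevs are only about $2\times10^{-3}v_d$. At the point
(\ref{point}), eq.~(\ref{masses}) gives a mean stop mass of $1.5M_{1/2}$, and the
stop mixing parameter is $-1.6M_{1/2}$. For such mixing and $\tan\beta\simeq6$,
effective field theory calculations place $m_h=125$ GeV at stop masses of a few
tens of TeV \cite{Higgs}. This motivated our choice of $Q$, although we have not
recomputed $m_h$. The neutrino fit does not fix this scale, since a change in
$M_{1/2}$ is absorbed, up to logarithms, by $t\propto M_{1/2}^{1/2}$.

To sum up, at leading order the universal model of Ref.~\cite{Diaz}, extended to
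three generations, accounts for all the measured oscillation parameters together
with radiative electroweak breaking. Non--universal soft terms are therefore not
a necessary condition for large solar mixing. The price is tuning: tree and loop
terms cancel to $1.5\%$ in $F_{e\tau}$, $0.3\%$ in $F_{ee}$ and $0.03\%$ in
$F_{\mu\mu}$. We have not attempted a combined fit to dipole moments, flavour
observables or cosmology. The solution can be tested through the sum rule
(\ref{sum}), which holds up to corrections of order $m_\mu/m_\tau$ (about $15\%$
in our example) and requires the lightest neutrino to be massive.

\end{document}
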